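\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Area}{Area}

\title{The spectral diameter of toric, circled and pinched domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The spectral diameter is computed for all monotone toric domains, all circle-invariant convex bodies and all pinched convex bodies in $\C^{n}$. The answer is a min-max value, which has a closed form for convex and concave toric domains. We also find strictly convex bodies whose spectral diameter depends on the coefficient field and exceeds their two-ball capacity.
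\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral diameter as a min-max value}

The \emph{spectral diameter} $\gamma(X)$ of an open set $X\subset\C^{n}$ is the supremum of the spectral norms $\gamma(K)$ of the Hamiltonians $K$ with compact support in $X$. Throughout, homology has coefficients in a fixed field $\Bbbk$. Working over $\Z/2$, Alizadeh, Atallah and Cant \cite{AAC} proved that
\[
  \gamma(E(a_{1},\dots,a_{n}))=\min\{2a_{1},a_{n}\},\qquad a_{1}\le\dots\le a_{n},
\]
and they also treated polydisks. Their upper bounds come from an enclosing ball or cylinder, and their lower bounds from packings by two balls. Neither bound is sharp in general. We replace them by bounds which match on three large classes of domains.

Write $\rho=\pi|z|^{2}$ and $\mu=(\pi|z_{1}|^{2},\dots,\pi|z_{n}|^{2})$. Let $X=\{u<1\}$, where $u$ is continuous, positive away from $0$, and satisfies $u(tz)=t^{2}u(z)$ for $t\ge0$. Let $B(r)\subset X\subset B(R)$ be the optimal balls centred at $0$, labelled by capacity, so that $\rho/R\le u\le\rho/r$. We say that $X$ is:
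\begin{enumerate}[label=(\alph*)]
\item \emph{circled convex} if $u$ is convex and $u(e^{i\theta}z)=u(z)$;
\item \emph{monotone toric} if $u$ is a function $u(x)$ of $x=\mu(z)$ which is non-decreasing in each $x_{j}$;
\item \emph{pinched} if $u$ is convex, is smooth away from $0$, and has Hessian $d^{2}u<4\pi/R$.
\end{enumerate}
Class (a) consists of the unit balls of all complex norms. Class (b) was introduced in \cite{GHR} and contains the convex and the concave toric domains. Class (c) requires no symmetry, and contains a $C^{2}$-neighbourhood of every ellipsoid with $a_{n}<2a_{1}$.

For $M\ge2$ let $E^{M}$ be the space of loops $z(t)=\sum_{|k|\le M}z_{k}e^{-2\pi ikt}$, $z_{k}\in\C^{n}$, and put
\[
  A(z)=\pi\sum k|z_{k}|^{2},\qquad U(z)=\int_{0}^{1}u(z(t))\,dt.
\]
Subscripts restrict the modes $k$, as in $E^{M}=E^{M}_{\le1}\oplus E^{M}_{\ge2}$. The complement of $E^{M}_{\ge2}$ is homotopy equivalent to a sphere. A \emph{linking cycle} is a singular cycle in this complement which generates its reduced homology. Define
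\[
  \ell_{M}(X)=\min\Big\{2r,\ \inf_{C\text{ linking}}\ \max_{z\in C}\frac{A(z)}{U(z)}\Big\}.
\]

\begin{theorem}\label{thm:main}
  If $X$ is circled convex, monotone toric, or pinched, then
  \[
    \gamma(X)=\lim_{M\to\infty}\ell_{M}(X).
  \]
  In the pinched case, this number is the largest action $s\le R$ of a closed characteristic on $\bd X$.
\end{theorem}

The number $\ell_{M}$ is a homological, non-equivariant relative of the min-max values of Ekeland and Hofer \cite{EH}. Condition (c) is in the spirit of the pinching of Ekeland and Lasry \cite{EL}.

\subsection{Outline of argument}\label{sec:outline}

There are three steps.
\begin{enumerate}
\item \emph{The upper bound.} If $X$ is convex or monotone toric and $\liminf\ell_{M}<2r$, then $\gamma(X)\le\liminf\ell_{M}$. We adapt the argument given for the ball in \cite[\S2.9]{AAC} to a Hamiltonian which follows the shape of $X$; see \S\ref{sec:upper}. In cases (a) and (b) one also has $\gamma(X)\le2r$; see \S\ref{sec:2r}.
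\item \emph{The lower bound with symmetry.} If $X$ is circle-invariant, then $\gamma(X)\ge\limsup\ell_{M}$. The extremal Hamiltonians are obtained by cutting off $\rho-r$ near $\bd X$; see \S\ref{sec:lower}.
\item \emph{The lower bound with pinching.} In case (c) one has $\ell_{M}\le R<2r$, every limit point of $\ell_{M}$ is an action, and $\gamma(X)\ge s$ for every action $s\le R$. Here we cut $X$ along a hyperplane; see \S\ref{sec:pinched}.
\end{enumerate}

These steps imply Theorem \ref{thm:main}. In cases (a) and (b), steps (1) and (2) give $\limsup\ell_{M}\le\gamma(X)\le\liminf\ell_{M}$. In case (c), let $s$ be the largest action not exceeding $R$. Then steps (1) and (3) give $s\le\gamma(X)\le\liminf\ell_{M}\le\limsup\ell_{M}\le s$.

\subsection{Toric domains}

In case (b) the loop space can be eliminated. For $x\in\R^{n}_{\ge0}$ write $|x|=\sum x_{j}$, and let $\Delta=\{p\in\R^{n}_{\ge0}:|p|=1\}$. Put
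\[
  f(p,q)=\frac{1+2|q|}{u(p+q)},\qquad\kappa(X)=\inf_{C}\max_{C}f,
\]
where $(p,q)\in\Delta\times\R^{n}_{\ge0}$, and $C$ ranges over the relative cycles which generate $H_{n-1}(\Delta\times\R^{n}_{\ge0},\bd\Delta\times\R^{n}_{\ge0})$.

\begin{theorem}\label{thm:toric}
  If $X$ is monotone toric, then $\gamma(X)=\min\{2r,\kappa(X)\}$.
\end{theorem}

\begin{corollary}\label{cor:toric}
  Let $X$ be monotone toric.
  \begin{enumerate}[label=(\roman*)]
  \item If $u(x)$ is convex in $x$, then $\gamma(X)=\min\{2r,R\}$.
  \item If $u(x)$ is concave in $x$, then
    \[
      \gamma(X)=\max_{1\le j\le n}\ \min_{u(x)=1}\ (2|x|-x_{j}).
    \]
  \end{enumerate}
\end{corollary}

Either part recovers the formula for ellipsoids. That formula can also be written as $\min\{2c_{1},c_{n}\}$, where $c_{k}$ are the capacities of Gutt and Hutchings \cite{GH}, but this expression is wrong for general convex bodies. Indeed, part (ii) applies to the convex body $\{\sum_{j}(\pi|z_{j}|^{2}/a_{j})^{1/2}<1\}$ with $a_{1}\le\dots\le a_{n}$, and gives
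\[
  \gamma=2\big/\big(a_{n}^{-1}+\textstyle\sum_{j}a_{j}^{-1}\big).
\]
For $(a_{1},a_{2},a_{3})=(1,6,6)$ this is $4/3$, whereas $2c_{1}=c_{3}=3/2$ by \cite[Theorem 1.14]{GH}.

\subsection{The two-ball capacity and the coefficient field}

Let $c_{2B}(X)$ be the supremum of $a+b$ over symplectic embeddings $B(a)\sqcup B(b)\to X$. By \cite[Theorem 1.2]{AAC}, whose proof does not depend on the field, $c_{2B}\le\gamma$. In \cite[\S1.4]{AAC} it is asked for which domains equality holds.

\begin{corollary}\label{cor:2B}
  Concave toric domains of every dimension satisfy $c_{2B}=\gamma$.
\end{corollary}

On the other hand, equality can fail arbitrarily close to an ellipsoid.

\begin{theorem}\label{thm:field}
  Let $n\ge5$ and $d\ge2$. There are monotone toric domains $X$, strictly convex in $\C^{n}$ and arbitrarily $C^{\infty}$-close to $E(2,2,2,1,\dots,1)$, such that $\gamma(X)=2$ if the characteristic of $\Bbbk$ divides $d$, and $\gamma(X)<2$ otherwise. In particular, $c_{2B}(X)<\gamma(X)$ when $d=2$ and $\Bbbk=\Z/2$.
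\end{theorem}

Dependence on the coefficients is known for spectral norms on $\C P^{n}$ \cite{KS}. For torsion phenomena in other capacities of convex domains, see \cite{Deutsch}.

\subsection{On general convex bodies}

One would like a formula for every convex body, and we do not obtain one. Theorem \ref{thm:field} shows that no such formula can be independent of the field. Without symmetry or pinching we prove only step (1). We leave open whether that upper bound is always attained.

\section{Proofs}

\subsection{Spectral invariants in $\C^{n}$}

\subsubsection{Floer theory}

Our conventions are those of \cite{AAC}. Thus $X_{H}=i\nabla H$, the quantity $A(z)$ is minus the area enclosed by $z$, and the action functional is $\A_{H}(z)=A(z)+\int_{0}^{1}H_{t}(z(t))\,dt$. We write $\|z\|^{2}=\int_{0}^{1}\rho(z(t))\,dt$.

Call $H$ \emph{admissible of slope} $\lambda\notin\Z$ if $H+\lambda\rho$ is constant outside a compact set. The Floer homology of such an $H$ is one-dimensional. Let $c(H)$ be the spectral invariant of its generator. We do not normalize, so $c(H+a)=c(H)+a$ for constants $a$. We use the following standard properties; see \cite[\S\S2.1, 2.7--2.9]{AAC}.
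\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $c(H)$ lies in the action spectrum, which is compact and nowhere dense. It is continuous in admissible families. For fixed slope it is monotone and $1$-Lipschitz in the uniform norm.
\item\label{F2} $c(\bar H)=-c(H)$, where $\bar H$ generates the inverse flow.
\item\label{F3} $c$ is unchanged when the flow is composed with the loop $e^{\pm2\pi it}$.
\item\label{F4} $c(H\#H')\le c(H)+c(H')$ if the slopes satisfy $\lambda+\lambda'\notin\Z$ and $\lfloor\lambda\rfloor+\lfloor\lambda'\rfloor=\lfloor\lambda+\lambda'\rfloor$.
\end{enumerate}
By \ref{F3}, the last property reduces to the case $\lambda,\lambda',\lambda+\lambda'\in(0,1)$, where it is sub-additivity for the unit.

For compactly supported $K$, put $c_{+}(K)=\lim_{\tau\downarrow0}c(K-\tau P)$. Here $P$ is any function equal to a positive multiple of $\rho$ plus a constant at infinity. The spectral norm is $\gamma(K)=c_{+}(K)+c_{+}(\bar K)$.

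\subsubsection{Finite-dimensional min-max}

Let $Q$ be a non-degenerate quadratic form on a finite-dimensional space $V$, and let $F$ be continuous with $F-Q$ bounded. A \emph{descending cycle} is a relative cycle generating $H_{*}(V,\{Q<-T\})\cong\Bbbk$, with $T$ large. Define $\sigma(F)$ as the infimum of $\max_{C}F$ over descending cycles $C$.

The following facts are classical; compare \cite[\S2]{Viterbo}. The number $\sigma(F)$ is $1$-Lipschitz in $F$, and $\sigma(-F)=-\sigma(F)$. It is a critical value if $F$ is $C^{1}$ and $\nabla(F-Q)$ is bounded. It is unchanged by adding a non-degenerate quadratic form in new variables. It is also unchanged by maximizing (or minimizing) over variables in which $F$ is uniformly concave (or convex).

Since cycles are compact, $\sigma$ is upper semicontinuous under locally uniform convergence with $F-Q$ uniformly bounded. By duality it is continuous under such convergence.

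\subsubsection{Fourier truncation}

We use the main theorem of Abbondandolo and Kang \cite{AK}. Let $H$ be admissible and non-degenerate, and suppose that the Hessian of $F=-H$ lies between two positive constants. Clarke's dual functional on $H^{1}$-loops of mean zero is
\[
  \Psi(y)=-A(y)+\int_{0}^{1}F_{t}^{*}(i\dot y)\,dt,
\]
where $F_{t}^{*}$ is the Legendre transform. Fix a large $M_{0}$. Then $\Psi$ is uniformly convex in the modes outside $[1,M_{0}]$, and minimizing over those modes gives a function $\psi$ of finitely many variables. The theorem states that the Morse complex of $\psi$ is isomorphic to the Floer complex of $H$, compatibly with the action filtrations. Hence $c(H)=\sigma(\psi)$.

The paper \cite{AK} is written over $\Z/2$, the field used in \cite{AAC}, and notes that other coefficients can be used. For other fields we use its version with coherent orientations.

\begin{prop}\label{prop:fourier}
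  Every admissible $H$ satisfies $c(H)=\lim_{M}\sigma(\A_{H}|_{E^{M}})$.
\end{prop}

\begin{proof}
  Replace $H$ by $H_{t}(e^{2\pi imt}z)-m\rho$ for a large integer $m$. By \ref{F3} this preserves $c(H)$, and it changes $\A_{H}$ only by shifting the Fourier modes. After a small perturbation we may therefore assume that \cite{AK} applies, provided $E^{M}$ is replaced by the span $E$ of the modes $|k-m|\le M$.

  Let $y_{E}$ be the projection of $y$ to $E$. Define $\Psi_{E}$ and $\psi_{E}$ like $\Psi$ and $\psi$, with $A(y_{E})$ in place of $A(y)$. Then
  \[
    |\Psi_{E}(y)-\Psi(y)|\le\frac{1}{4\pi(M-m)}\int_{0}^{1}|\dot y|^{2}\,dt.
  \]
  The functionals are uniformly convex in the minimized variables, so $\psi_{E}\to\psi$ locally uniformly. Since $F-\lambda\rho$ is bounded, all these functions lie within a fixed distance of one non-degenerate quadratic form. Thus $\sigma(\psi_{E})\to\sigma(\psi)=c(H)$.

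  By Fenchel duality, minimizing $\Psi_{E}$ over the modes outside $E$ gives the following function of the mean-zero loop $y\in E$:
  \[
    \max_{z\in E}\Big[\int_{0}^{1}\big(i\dot y\cdot z-F_{t}(z)\big)\,dt-A(y)\Big]=\max_{z\in E}\big[\A_{H}(z)-A(z-y)\big].
  \]
  The bracket is uniformly concave in $z$. It is also the sum of $\A_{H}|_{E}$ and a non-degenerate quadratic form in the new variable $y-(z-z_{0})$. Hence $\sigma(\psi_{E})=\sigma(\A_{H}|_{E})$.
\end{proof}

\subsubsection{Averaging}

Let $\Phi$ be either $\mu$, or $(\rho,u)$ with $u$ circle-invariant and smooth away from $0$. In both cases the components of $\Phi$ Poisson commute, and the image of $\Phi$ is a convex cone. For $H=h\circ\Phi$ define
\[
  \av{H}(z)=h\Big(\int_{0}^{1}\Phi(z(t))\,dt\Big).
\]
Pointwise inequalities between functions of $\Phi$ pass to these averages, and $\av{\rho}=\|z\|^{2}$. If $\Phi=(\rho,u)$, then $\av{u}=U$. If $\Phi=\mu$ and $X$ is toric, then $\av{u}$ is
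\[
  U'(z)=u\Big(\int_{0}^{1}\mu(z(t))\,dt\Big).
\]
Exchanging the integral with $h$ is a device from Frauenfelder's work on Hamiltonian delay equations \cite{Frauenfelder}.

\begin{lemma}\label{lem:average}
  If $h$ is smooth and $H=h\circ\Phi$ is admissible, then $c(H)=\lim_{M}\sigma\big((A+\av{H})|_{E^{M}}\big)$.
\end{lemma}

\begin{proof}
  For $\theta\in[0,1]$ write
  \[
    F_{\theta}=(1-\theta)\A_{H}+\theta(A+\av{H})=A-\lambda\|z\|^{2}+b_{\theta}.
  \]
  The function $b_{\theta}$ is bounded, and its $L^{2}$-gradient is bounded and continuous. A critical point of $F_{\theta}$ solves an equation $\dot z=\sum\alpha_{j}(t)X_{\Phi_{j}}(z)$, so $\Phi$ is constant along it. It is therefore an orbit of $H$, and its critical value is its action.

  Since $\lambda\notin\Z$, the critical points of $F_{\theta}|_{E^{M}}$ are bounded in $H^{1}$, uniformly in $\theta$ and $M$. As $M\to\infty$, any sequence of them has a subsequence converging to a critical point of some $F_{\theta}$, and the critical values converge as well. So the continuous function $\theta\mapsto\sigma(F_{\theta}|_{E^{M}})$ takes values within $o(1)$ of the action spectrum of $H$. That set is compact and nowhere dense, so the oscillation of this function tends to $0$. Now apply Proposition \ref{prop:fourier}.
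\end{proof}

\subsubsection{Two conventions}

The numbers $\gamma$, $\ell_{M}$ and $\kappa$ are monotone under inclusion and scale like areas. We may therefore approximate $u$. From now on, $u$ is smooth away from $0$, and $\bd u/\bd x_{j}>0$ in the monotone toric case. To arrange this while preserving convexity or circle-invariance, average $u(gz)$ over $g\in\mathrm{GL}_{n}(\C)$ near the identity. In the toric case, average $u(x+|x|y)$ over small $y\in\R^{n}_{>0}$ and add $\epsilon|x|$.

For toric $X$, let $\ell'_{M}$ be defined like $\ell_{M}$, with $U'$ in place of $U$. In \S\ref{sec:upper} and \S\ref{sec:lower} we treat $\ell_{M}$ and $\ell'_{M}$ together.

\subsection{The upper bound}\label{sec:upper}

In this subsection $X$ is convex or monotone toric. We first exclude short orbits. Recall Wirtinger's inequality: a loop $z$ encloses area at most $\frac{1}{4\pi}\int_{0}^{1}|\dot z|^{2}\,dt$.

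\begin{lemma}\label{lem:short}
  Let $\alpha(t),\beta(t)\ge0$ satisfy $\alpha/r+\beta\le\lambda<1$. Then every $1$-periodic solution of $\dot z=\alpha X_{u}+\beta X_{\rho}$ is constant.
\end{lemma}

\begin{proof}
  Put $F_{t}=\alpha u+\beta\rho\le\lambda\rho$. In the convex case, homogeneity gives $F_{t}(z)=F_{t}^{*}(\nabla F_{t}(z))\ge|\dot z|^{2}/(4\pi\lambda)$. The area enclosed by $z$ equals $\int F_{t}(z)\,dt$, so Wirtinger's inequality forces $\dot z=0$.

  In the toric case, $x=\mu(z)$ is constant, and $z_{j}$ makes $k_{j}=\int(\alpha\,\bd_{j}u(x)+\beta)\,dt$ turns. If $z$ is not constant, then $k_{j}$ is a positive integer whenever $x_{j}>0$. This gives $|x|\le\sum k_{j}x_{j}=\int F_{t}\,dt\le\lambda|x|$, which is impossible.
\end{proof}

\begin{prop}\label{prop:upper}
  Let $0<s<2r$. If $\ell_{M}<s$ for infinitely many $M$, then $\gamma(X)\le s$. For toric $X$ the same holds with $\ell'_{M}$.
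\end{prop}

\begin{proof}
  Choose $a\in(s/2,r)$, $\lambda\in(\max\{a/r,1/2\},1)$ and $\delta>0$. Let $m(\xi,\eta)$ be the convolution of $\max\{0,\xi-\delta,\eta-\delta\}$ with an even mollifier supported in the disk of radius $\delta$. Define
  \[
    L=m\big(a(u-1),\ \lambda(\rho-R)\big).
  \]
  Then $L=0$ on $X$, and $L\ge a(u-1)_{+}-\delta$. Also $L-\lambda\rho$ is constant at infinity, because $\lambda>a/r$. The partial derivatives of $m$ are non-negative, with sum at most $1$. By Lemma \ref{lem:short}, all $1$-periodic orbits of $\pm\tau L$ are constant for $0<\tau\le1$. They lie in $\{L=0\}$, since $m$ is convex and the radial derivative of $L$ is positive wherever $\nabla m\ne0$.

  Let $K$ have compact support in $X$. The action spectrum of $K-\tau L$ does not depend on $\tau\in(0,1]$, so $c_{+}(K)=c(K-L)$ by \ref{F1}. In the same way, using \ref{F2},
  \[
    c_{+}(\bar K)=c(\bar K-L)=-c(K+L).
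  \]
  We have $K-L=(-2L)\#(K+L)$, and the two factors have slopes $2\lambda\in(1,2)$ and $-\lambda\in(-1,0)$. So \ref{F4} yields
  \[
    \gamma(K)=c(K-L)-c(K+L)\le c(-2L).
  \]

  It remains to bound $c(-2L)$. Let $C\subset E^{M}$ be a linking cycle on which $A<sU$. On the cone over $C$,
  \begin{equation}\label{eq:cone}
    \A_{-2L}\le sU-2a(U-1)_{+}+2\delta\le s+2\delta.
  \end{equation}
  The middle term tends to $-\infty$ along the cone, since $s<2a$. The form $Q=A-2\lambda\|z\|^{2}$ has negative space $E^{M}_{\le1}$, so the inclusion of $\{Q<-T\}$ in $E^{M}\setminus E^{M}_{\ge2}$ is a homotopy equivalence. Therefore the cone, truncated far out, is a descending cycle. Proposition \ref{prop:fourier} gives $c(-2L)\le s+2\delta$, and $\delta$ is arbitrary.

  For $\ell'_{M}$, the estimate \eqref{eq:cone} holds with $A-2\av{L}$ and $U'$ in place of $\A_{-2L}$ and $U$. We conclude by Lemma \ref{lem:average} with $\Phi=\mu$.
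\end{proof}

\subsection{The bound by $2r$}\label{sec:2r}

Let $X$ be circled convex. Take a supporting hyperplane at a point of $\bd X\cap\bd B(r)$ and rotate it by the circle action. This shows that $X$ lies in a unitary image of the cylinder $Z(r)$. Hence $\gamma(X)\le2r$ by \cite[\S2.3]{AAC}.

Let $X$ be monotone toric. It suffices to show that $c_{+}(K)\le r$ for every $K$ supported in $X$. This can be deduced from \cite{CGH}, but here is a direct proof. By monotonicity we may take $K=h(u)$, with $h$ constant near $0$ and zero on $[1,\infty)$.

Choose $a\in\R^{n}_{\ge0}$ with $u(a)=1$ and $|a|=r$. Let $v_{j,k}$ denote a loop of mode $k$ in the $j$th coordinate, with $\|v_{j,k}\|=1$. Consider the graph of a bounded map over $E^{M}_{\le0}$:
\[
  z=\xi+\sum_{j}\sqrt{(a_{j}-\|\xi_{j}\|^{2})_{+}}\ v_{j,1},\qquad\xi\in E^{M}_{\le0},
\]
where $\xi_{j}$ is the $j$th coordinate of $\xi$. On this graph $A\le r$ and $\int\mu_{j}(z)\,dt\ge a_{j}$ for all $j$. The latter gives $U'\ge1$, so $\av{K}=0$. The graph, truncated far out, is a descending cycle for every slope $\tau\in(0,1)$. Lemma \ref{lem:average} gives $c(K-\tau\rho)\le r$, as required.

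\subsection{The lower bound for circle-invariant domains}\label{sec:lower}

\begin{prop}\label{prop:lower}
  Let $X$ be circle-invariant and $s>0$. If $\ell_{M}>s$ for infinitely many $M$, then $\gamma(X)\ge s$. For toric $X$ the same holds with $\ell'_{M}$.
\end{prop}

\begin{proof}
  Take $\Phi=(\rho,u)$ for $\ell_{M}$, and $\Phi=\mu$ for $\ell'_{M}$. In either case the min-max is formed with $A/\av{u}$. Note that $s<2r$.

  Fix $\epsilon>0$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ near $[1+\epsilon,\infty)$, and put
  \[
    G=(\rho-r)\,\chi(u).
  \]
  We show that $c_{+}(-G)\ge r$ and $c_{+}(G)\ge s-r$. This gives $(1+\epsilon)\gamma(X)\ge s$, which suffices.

  Choose a function $P$ of $\rho$ such that $0\le P\le(\rho-r)_{+}$, $P=0$ for $\rho\le(1+\epsilon)R$, and $P-\rho$ is constant at infinity. Let $\tau\in(0,1)$. Since $B(r)\subset X$, we have $-G-\tau P\ge r-\rho$ everywhere. So $\A_{-G-\tau P}\ge A-\|z\|^{2}+r\ge r$ on $E^{M}_{\ge1}$, which is the positive space for the slope $\tau$. By duality for $\sigma$ and Proposition \ref{prop:fourier}, $c(-G-\tau P)\ge r$. Hence $c_{+}(-G)\ge r$.

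  For the second inequality put $N=\rho-r-G+\tau P$. The function $G-\tau P$ Poisson commutes with $\rho$, so \ref{F3} gives
  \[
    c(G-\tau P)=c(G-\tau P-\rho)=c(-N)-r.
  \]
  Here $-N$ has slope $1+\tau$, with positive space $E^{M}_{\ge2}$. Moreover $N=0$ where $u\le1$, and $N\le2(\rho-r)_{+}$ everywhere. We must show that $c(-N)\ge s$.

  Fix $M$ and $s'$ with $s<s'<\ell_{M}$, and let $\Sigma=\{z\in E^{M}_{\ge2}:\|z\|^{2}=r\}$. On $\Sigma$ we have $A\ge2r$ and $\av{u}\le1$. In the sphere $\{\|z\|^{2}=r\}$ of $E^{M}$, the compact set $Y=\{A\ge s'\av{u}\}$ contains $\Sigma$, and its complement contains no linking cycle. By Alexander duality, the restriction of \v{C}ech cohomology from $Y$ to $\Sigma$ vanishes in degree $\dim\Sigma$. As $\Bbbk$ is a field, $\Sigma$ bounds a chain $D$ in the neighbourhood $\{A>s\av{u}\}$ of $Y$.

  Each ray in $\{A>s\av{u}\}$ meets $\{\av{u}\le1,\ A\ge s\}$ in a non-empty closed interval. Retracting radially onto these intervals fixes $\Sigma$, so we may assume that $D$ lies in the latter set. Then $\av{N}=0$ on $D$, and therefore $A-\av{N}\ge s$ on $D$. On the part of $E^{M}_{\ge2}$ outside $\Sigma$,
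  \[
    A-\av{N}\ge2\|z\|^{2}-2(\|z\|^{2}-r)=2r>s.
  \]
  This part, truncated far out and capped by $D$, is a descending cycle for $-(A-\av{N})$. Thus $\sigma((A-\av{N})|_{E^{M}})\ge s$ for infinitely many $M$. Lemma \ref{lem:average} gives $c(-N)\ge s$.
\end{proof}

\subsection{The lower bound for pinched domains}\label{sec:pinched}

Let $X$ be pinched. Then $u<2\rho/R$ away from $0$, so $R<2r$. The unit sphere of $E^{M}_{\le1}$ is a linking cycle on which $A\le\|z\|^{2}\le RU$. Hence $\ell_{M}\le R$, and Proposition \ref{prop:upper} gives $\liminf\ell_{M}\ge\gamma(X)>0$.

The sublevel sets of $A/U$ below $2r$ miss $E^{M}_{\ge2}$. By the deformation lemma, $\ell_{M}$ is therefore a critical value of $A/U$ on the unit sphere of $E^{M}$. At a corresponding critical point, $i\dot z$ is the projection of $\ell_{M}\nabla u(z)$ to $E^{M}$. These points are bounded in $H^{1}$, so every limit point of $\ell_{M}$ is the action of a closed characteristic.

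The next proposition completes step (3). Capacities of hyperplane cuts were studied by Haim-Kislev \cite{HK}, and Cant \cite{Cant} bounds $\gamma$ from below using sets separated by a hyperplane.

\begin{prop}
  If $\bd X$ has a closed characteristic of action $s\le R$, then $\gamma(X)\ge s$.
\end{prop}

\begin{proof}
  Parametrize the characteristic as an $s$-periodic orbit $\zeta$ of $X_{u}$. The function $\omega(\zeta(t),\zeta(t+s/2))$ changes sign under $t\mapsto t+s/2$, so we may assume that it vanishes at $t=0$. Put $w=\zeta(s/2)-\zeta(0)$. Since $s/2<r$, Lemma \ref{lem:short} shows that $w\ne0$.

  Let $F=su/2$. For a path $y:[0,1]\to\C^{n}$ define
  \[
    \Area(y)=\frac12\int_{0}^{1}\omega(y-y(0),\dot y)\,dt,\qquad S(y)=\int_{0}^{1}F^{*}(-i\dot y)\,dt-\Area(y).
  \]
  Since $d^{2}F\le2\pi$, the function $F^{*}-|\cdot|^{2}/4\pi$ is convex. If $\dot y=X_{F}(y)$ and $v(0)=v(1)=0$, then $y$ is a subgradient of $F^{*}$ at $-i\dot y$, and so
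  \[
    S(y+v)\ge S(y)+\frac{1}{4\pi}\int_{0}^{1}|\dot v|^{2}\,dt-\Area(v)\ge S(y).
  \]
  The two halves of $\zeta$, rescaled in time, are such paths $y$, with $y(1)-y(0)=\pm w$. On each of them both terms of $S$ equal $s/2$. By translation invariance and homogeneity,
  \begin{equation}\label{eq:chord}
    S(y)\ge0\quad\text{whenever }y(1)-y(0)\in\R w.
  \end{equation}

  Let $\eta=\omega(w,\cdot)$. Choose a smooth convex function $g$ with $g=0$ on $[0,\infty)$ and $g(-\epsilon)\ge1$, and put $u_{\pm}=u+g(\pm\eta)$. We claim that $au_{\pm}$ has no non-constant $1$-periodic orbit for $0<a<s/2$. By the symmetry $w\mapsto-w$ it is enough to treat $u_{+}$.

  Such an orbit $z$ solves $\dot z=aX_{u}(z)+\beta w$, where $\beta=-ag'(\eta(z))\ge0$. Since $\eta g'(\eta)\ge0$, it satisfies $\Area(z)\ge a\int u(z)\,dt$. Choose the origin of time at a minimum of $\eta(z(t))$, and set $y(t)=z(t)-w\int_{0}^{t}\beta$. Integration by parts gives
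  \[
    \Area(y)=\Area(z)+\int_{0}^{1}\beta\,\big(\eta(z(t))-\eta(z(0))\big)\,dt\ge a\int_{0}^{1}u(z)\,dt.
  \]
  But $\int F^{*}(-i\dot y)\,dt=(2a/s)\,a\int u(z)\,dt$. So $S(y)<0$, which contradicts \eqref{eq:chord} and proves the claim.

  Now fix $b<s/2$. Let $h$ equal $b$ near $0$ and vanish near $[1,\infty)$, with $-s/2<h'<0$ wherever $0<h<b$. The functions $h(u_{\pm})$ are supported in $X\cap\{\pm\eta>-\epsilon\}$. Translate them by $O(\epsilon)$ so that their supports become disjoint, and let $H$ be the difference of the translates.

  By the claim, the action spectrum of $tH$ is $\{0,\pm tb\}$ for $0<t\le1$. For small $t$ one has $c_{+}(\pm tH)=\max(\pm tH)=tb$, and by continuity this persists up to $t=1$. So $\gamma(H)=2b$, and $H$ is supported in $(1+O(\epsilon))X$. Let $\epsilon\to0$ and $b\to s/2$.
\end{proof}

\subsection{Reduction to moment coordinates}

Let $X$ be monotone toric. By \S\S\ref{sec:upper}--\ref{sec:lower}, $\gamma(X)=\lim\ell'_{M}$. Theorem \ref{thm:toric} therefore follows from the next lemma.

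\begin{lemma}
  For every $M\ge2$, one has $\inf_{C\text{ linking}}\max_{C}A/U'=\kappa(X)$.
\end{lemma}

\begin{proof}
  Let $\nu$ be the dimension of the unit sphere of $E^{M}_{\le1}$. Let $S_{j}$ be the part of this sphere which lies in the $j$th coordinate, and put $T=\prod S_{j}$. Then $\nu=n-1+\dim T$.

  Let $C$ be a relative cycle as in the definition of $\kappa$. We may take it piecewise affine. Push $C\times T$ forward by
  \[
    (p,q,\theta)\mapsto\sum_{j}\big(\sqrt{p_{j}}\,\theta_{j}+\sqrt{q_{j}}\,v_{j,2}\big).
  \]
  On the image, $A\le1+2|q|$ and $U'=u(p+q)$, so $A/U'\le f$. Over the facet $p_{j}=0$ the map does not depend on $\theta_{j}$, and $\dim S_{j}\ge1$. The boundary of the resulting $\nu$-chain thus lies in a compact semialgebraic set of dimension at most $\nu-2$, and can be filled inside that set. We obtain a cycle whose projection to the unit sphere of $E^{M}_{\le1}$ has non-zero degree. So it is a linking cycle, and the min-max of $A/U'$ is at most $\kappa$.

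  Conversely, let $\Gamma$ be a linking cycle. Write its points as $\xi+\eta$ with $\xi\in E^{M}_{\le1}$ and $\eta\in E^{M}_{\ge2}$, and rescale so that $\|\xi\|=1$. Let $\Delta_{\delta}=\{p\in\Delta:p_{j}\ge\delta\text{ for all }j\}$. After a small perturbation, $\Gamma$ is transverse to all faces of
  \[
    \mathcal{N}=\Big\{\sum\sqrt{p_{j}}\,v_{j,1}+\eta\ :\ p\in\Delta_{\delta},\ \eta\in E^{M}_{\ge2}\Big\}.
  \]
  Then $\Gamma\cap\mathcal{N}$ is a relative $(n-1)$-cycle of non-zero degree over $(\Delta_{\delta},\bd\Delta_{\delta})$. Map it to $\Delta_{\delta}\times\R^{n}_{\ge0}$ by setting $q=\int\mu(\eta)\,dt$. On $\mathcal{N}$ we have $A\ge1+2|q|$ and $U'=u(p+q)$, so $f\le A/U'$. Finally, dilate $\Delta_{\delta}$ onto $\Delta$. As $q$ is bounded independently of $\delta$, this changes $\max f$ by $o(1)$ as $\delta\to0$. Hence $\kappa\le\max_{\Gamma}A/U'$.
\end{proof}

\subsection{Convex and concave toric domains}

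We prove Corollaries \ref{cor:toric} and \ref{cor:2B}. Note that every cycle in the definition of $\kappa$ projects onto $\Delta$.

Suppose that $u(x)$ is convex. The cycle $\Delta\times\{0\}$ shows that $\kappa\le R$. Choose $p\in\Delta$ with $u(p)=1/R$. Then $u(p+q)\le1/R+|q|/r$, so $f(p,q)\ge\min\{R,2r\}$ for all $q$. Hence $\min\{2r,\kappa\}=\min\{2r,R\}$.

Suppose that $u(x)$ is concave, and put $b_{j}=\min_{u(x)=1}(2|x|-x_{j})$. Clearly $b_{j}\le2r$. Let $e_{j}$ be the $j$th vertex of $\Delta$. For $x=e_{j}+q$ we have
\[
  1+2|q|\ge2|x|-x_{j}\ge b_{j}u(x),
\]
so $\kappa\ge\max b_{j}$. Conversely, let $s>\max b_{j}$. For each $j$ there is a point $x^{j}$ whose $j$th coordinate is $1$ and which satisfies $2|x^{j}|-1<s\,u(x^{j})$. The points $(e_{j},x^{j}-e_{j})$ lie in $\{f<s\}$, which is convex. The simplex that they span shows that $\kappa<s$. This proves Corollary \ref{cor:toric}.

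For Corollary \ref{cor:2B}, choose $j$ with $b_{j}=\gamma(X)$. We may assume that $b_{j}>r$. Consider the simplex
\[
  \{x\in\R^{n}:x_{i}>0\text{ for }i\ne j,\quad|x|>r,\quad2|x|-x_{j}<b_{j}\}.
\]
On it $x_{j}>2r-b_{j}\ge0$ and $u<1$, so it lies in the moment image of $X\setminus B(r)$. In the integral affine coordinates $(x_{i})_{i\ne j}$ and $|x|-r$, it is the standard simplex of size $b_{j}-r$. Its preimage therefore contains balls of every capacity less than $b_{j}-r$; see \cite[\S2.5]{AAC}. Together with $B(r)$, these give $c_{2B}(X)\ge b_{j}=\gamma(X)$.\hfill$\square$

\subsection{Dependence on the field}

We prove Theorem \ref{thm:field}. Split the coordinates as $x=(x',x'')\in\R^{3}_{\ge0}\times\R^{n-3}_{\ge0}$, with corresponding faces $\Delta'$ and $\Delta''$ of $\Delta$. The ellipsoid is defined by $u_{0}=\frac12|x'|+|x''|$. Put $W=\Delta'\times\R^{n-3}_{\ge0}$ and $\bd W=\bd\Delta'\times\R^{n-3}_{\ge0}$.

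Identify the triangle $\Delta'$ with the closed unit disk in $\C$. Since $n-3\ge2$, there is an affine embedding $\iota$ of this disk in $\R^{n-3}_{>0}$. Then
\[
  Z=\{(w^{d},\iota(w)):|w|\le1\}\subset W
\]
is an embedded disk with $Z\cap\bd W=\bd Z$, and it projects to $\Delta'$ with degree $d$. Choose a neighbourhood $O$ of $Z$ so small that $(O,O\cap\bd W)$ can be deformed into $(Z,\bd Z)$ within $(W,\bd W)$. Every relative $2$-cycle in $O$ then has degree in $d\cdot\Bbbk$ over $\Delta'$.

Let $g:W\to[0,1]$ be smooth, equal to $1$ on $Z$, and compactly supported in $O$. Extend $g$ to be homogeneous of degree zero, with $g=0$ where $x'=0$. Put
\[
  u=u_{0}(1+\epsilon g).
\]
For small $\epsilon>0$, the domain $X$ is monotone toric, strictly convex in $\C^{n}$, and $C^{\infty}$-close to the ellipsoid. It has $r=1$, because $u_{0}/|x|$ is bounded away from $1$ on the support of $g$. By Theorem \ref{thm:toric}, it remains to decide whether $\kappa<2$.

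Suppose first that $d\ne0$ in $\Bbbk$. For $x\in Z$, $v\in\Delta''$ and $t\in[0,1]$, set
\[
  p=((1-t)x',\ tv),\qquad q=(0,\ (1-t)x'').
\]
This parametrizes a relative cycle of degree $\pm d$ over $\Delta$, namely the join of $Z$ and $\Delta''$. On it $2u_{0}(p+q)=1+t+2|q|$, and $g(p+q)=1$ when $t=0$. Hence $f<2$ on this compact cycle, and $\gamma(X)<2$.

Suppose now that $d=0$ in $\Bbbk$, and that some generating relative cycle lies in $\{f<2\}$. Taking boundaries over successive faces of $\Delta$, we obtain a relative $2$-cycle of non-zero degree over $\Delta'$, contained in $\{p''=0,\ f<2\}$. Where $p''=0$, the inequality $f<2$ reads
\[
  |q'|<\epsilon\,g(p+q)\,\big(1+|q'|+2|q''|\big).
\]
In particular $g(p+q)>0$. As $g$ has compact support in $W$, this bounds $|q''|$ by a fixed multiple of $1+|q'|$, and hence $|q'|=O(\epsilon)$. So $(p',q'')$ is within $O(\epsilon)$ of the support of $g$, and lies in $O$ when $\epsilon$ is small. The map $(p,q)\mapsto(p',q'')$ thus produces a relative $2$-cycle in $O$ of non-zero degree, which is impossible. Hence $\kappa\ge2$ and $\gamma(X)=2$.

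Finally, take $d=2$. Then $c_{2B}(X)$ is at most the spectral diameter over $\mathbb{Q}$, which is less than $2$. The spectral diameter over $\Z/2$ equals $2$.\hfill$\square$

\end{document}
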